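\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\cI{\mathcal I}
\def\cT{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The modulus of continuity of the KP-I flow]
{On the modulus of continuity of the KP-I flow in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the modulus of continuity of the KP-I flow map on every ball of the energy space, in every norm between $L^2$ and the energy norm. The flow map loses exactly one third of a derivative, and there is no ball on which it is uniformly continuous in the energy norm.
\end{abstract}
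\subjclass{35Q53, 35B30}
\keywords{KP-I equation, flow map, loss of derivatives.}
\maketitle

\section{Introduction}
When a dispersive equation can be solved by Picard iteration, its solutions are locally Lipschitz functions of the data. This fails when long waves transport short waves too efficiently. Energy methods may still produce a continuous flow, but differences of solutions are then controlled only in a weaker norm, typically with one derivative less. The number of derivatives that is really lost measures how far the equation is from being semilinear.

We compute this number for the Kadomtsev-Petviashvili-I (KP-I) equation
\begin{equation}\label{kp}
\cL u+uu_x=0,\qquad \cL=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2,
\end{equation}
for a real function $u$ of $(t,x,y)\in\R^3$. The equation conserves the $L^2$ norm and the energy
$$
E(u)=\frac12\int_{\R^2}\Big(u_x^2+(\partial_x^{-1}u_y)^2-\frac13u^3\Big).
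$$
For $0\le s\le1$ let $X_s$ be the space of real functions with finite norm
$$
\|u\|_{X_s}=\|\Lambda^s\wh u\|_{L^2(\R^2)},\qquad
\Lambda(\xi,\eta)=\Big(1+\xi^2+\frac{\eta^2}{\xi^2}\Big)^{1/2},
$$
the Fourier transform being unitary. These spaces interpolate between $X_0=L^2$ and the \emph{energy space} $X=X_1$.

Let $\cE$ be the space of those $u$ for which all the norms $\|u\|_{\cE_k}=\sum_{j=0}^k\|\partial_x^ju\|_X$ are finite. Ionescu, Kenig and Tataru \cite[Theorem 1.1]{IKT} proved that each datum in $\cE$ has a unique solution in $C(\R;\cE)$, that
\begin{equation}\label{persist}
\sup_{|t|\le T}\|u(t)\|_{\cE_k}\le C(T,k,R)\quad\text{if }\|u(0)\|_{\cE_k}\le R,
\end{equation}
and that the solution map extends continuously to a map $X\to C([-T,T];X)$, with both conservation laws preserved. We write $\Phi_t$ for this flow. By the Sobolev inequality $\|u\|_{L^3}^3\le C\|u\|_{L^2}^{3/2}\|u\|_X^{3/2}$,
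\begin{equation}\label{cons}
\sup_{t\in\R}\|\Phi_tf\|_X\le C(R)\quad\text{if }\|f\|_X\le R.
\end{equation}
Local well-posedness also holds in the anisotropic spaces $H^{s,0}$ for $s>1/2$, see \cite{GPW,GM,Guo,KSS}.

Less is known about the regularity of $\Phi_t$. Molinet, Saut and Tzvetkov \cite{MST} showed that it is not $C^2$ on Sobolev spaces, and the second Picard iterate loses at least $1/4$ of a derivative (see the proof of \cite[Theorem 5.2]{KSS}). Koch and Tzvetkov \cite{KT} proved that the flow is not uniformly continuous on bounded subsets of $X$. Their solutions separate at frequency $\lambda$, starting from data whose distance is larger than $\lambda^{-1/4}$. In the other direction, the flow is Lipschitz in $L^2$ on bounded subsets of $H^{1,0}$ for short times \cite{GPW}, and more generally in $H^{s-1,0}$ on small balls of $H^{s,0}$ \cite{Guo}. These estimates lose a whole derivative. Our main result shows that the true loss in the energy space is $1/3$.

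\begin{theorem}\label{th1}
Let $\cB$ be any open ball of $X$, let $t\ne0$ and $\rho,s\in[0,1]$. Set
$$
\mathfrak M(d)=\sup\big\{\|\Phi_tf-\Phi_tg\|_{X_s}:\ f,g\in\cB,\ \|f-g\|_{X_\rho}\le d\big\}.
$$
There are positive constants $c$ and $C$ such that, for $0<d\le1$,
$$
c\,d^{\kappa}\le\mathfrak M(d)\le C\,d^{\kappa},\qquad
\kappa=\min\Big\{1,\ \frac{1-s}{1-\min(\rho,2/3)}\Big\}.
$$
\end{theorem}

In particular, on every ball the best H\"older exponent of $\Phi_t:X\to X_s$ is $\min\{1,3(1-s)\}$, and it is attained. For $s=1$ the theorem says that $\Phi_t:X\to X$ is nowhere locally uniformly continuous. The two halves of Theorem~\ref{th1} come from the following more precise statements.

\begin{theorem}\label{th2}
Let $\cB$ be an open ball of $X$ of radius $r$, and let $0<\gamma<r$ and $T>0$. For all large real $\lambda$ there are solutions $u_\lambda$, $\wt u_\lambda$ of \eqref{kp} with data in $\cB\cap\cE$ such that
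$$
\|u_\lambda(0)-\wt u_\lambda(0)\|_X\le C\lambda^{-1/3}
$$
with $C$ independent of $\lambda$, while for all $t\in[-T,T]$ and $s\in[0,1]$
$$
\liminf_{\lambda\to\infty}\,(2\lambda)^{1-s}\|u_\lambda(t)-\wt u_\lambda(t)\|_{X_s}\ge2\gamma\Big|\sin\frac{\pi t}{2T}\Big|.
$$
\end{theorem}

\begin{theorem}\label{th3}
For every $R>0$ there is $C>0$ such that, if $\|f\|_X,\|g\|_X\le R$, then for all $t\in\R$ and $0\le s\le2/3$
$$
\|\Phi_tf-\Phi_tg\|_{X_s}\le Ce^{C|t|}\|f-g\|_{X_s}.
$$
\end{theorem}

The case $s=1$ of Theorem~\ref{th2} contains the theorem of \cite{KT}. It also shows that arbitrarily close data in $\cB$ can be driven apart, at a prescribed time, by almost the diameter of $\cB$.

Koch and Tzvetkov expected their result to extend to $H^s(\R^2)$ for $s>0$, and to the spaces $Y_s=\{u\in H^{s,0}:\partial_x^{-1}u_y\in L^2\}$ of \cite{K}. Our construction confirms this on every ball, and it covers $L^2$ as well. Below, $H^{s_1,s_2}$ has the Fourier weight $\langle\xi\rangle^{s_1}\langle\eta\rangle^{s_2}$.

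\begin{theorem}\label{th4}
Let $Y$ be one of the spaces $H^s$, $H^{s_1,s_2}$, $Y_s$, with $s,s_1,s_2\ge0$. Let $\cB$ be an open ball of $Y$ and $T>0$. There are $c>0$ and solutions $u_n$, $\wt u_n$ with data in $\cB\cap\cE$ such that $\|u_n(0)-\wt u_n(0)\|_Y\to0$ and
$$
\liminf_{n\to\infty}\|u_n(t)-\wt u_n(t)\|_Y\ge c|t|,\qquad |t|\le T.
$$
\end{theorem}

From \cite{KT} we take the carrier wave with zero speed in $x$, and the $L^2$ comparison of an approximate with an exact solution. The new point in the construction is that a long wave of small energy can trap the short wave and keep it from dispersing. The second Picard iterate does not see this effect. Rescaled bound states were used in \cite{DPV} to disprove Strichartz estimates for Schr\"odinger equations with potentials, and nowhere uniform continuity is known for the Euler equations \cite{I,BL}. The proof of Theorem~\ref{th3} follows \cite{IKT} in combining energy estimates with Bourgain type norms on a frequency dependent time scale, and it uses the trilinear estimate of that paper. We lengthen the time scale from $\lambda^{-1}$ to $\lambda^{-1/3}$ by means of the local smoothing effect in $y$, which was used for KP-I in weighted spaces in \cite{CIKS}.

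\section{Outline of the proofs}
The argument has four parts.
\begin{enumerate}
\item We build approximate solutions made of a long potential well and a high frequency bound state travelling along it (Section~\ref{s3}).
\item We place them far from a given solution and compare with exact solutions. This gives Theorems~\ref{th2} and~\ref{th4} (Section~\ref{s4}).
\item We show that a low-high interaction costs at most $1/3$ of a derivative, and that all other interactions are harmless (Section~\ref{s5}).
\item A commutator removes this loss, except when the difference of two solutions is the low frequency factor. This gives Theorem~\ref{th3} (Section~\ref{s6}).
\end{enumerate}
Theorem~\ref{th1} is deduced in Section~\ref{s7}.

Here is a heuristic explanation of the exponent. Put
$$
p(\xi,\eta)=\xi^3+\eta^2/\xi,\qquad \Theta=4\lambda^3t+\lambda x+\sqrt3\lambda^2y.
$$
In the presence of a long wave $V(x,y)$, the envelope of a packet $\Psi e^{i\Theta}$ solves approximately
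\begin{equation}\label{env}
\Psi_t-2\sqrt3\lambda\Psi_y+i\lambda(6\partial_x^2+V)\Psi=0.
\end{equation}
A packet of width $\ell$ in $x$ sweeps an area $\ell\lambda$ in unit time. Changing $V$ by $\lambda^{-1}$ on this region shifts the phase by one, and costs $(\ell/\lambda)^{1/2}$ in $L^2$. So the packet should be as narrow as possible.

If $V$ is negligible, dispersion forces $\ell\gtrsim\lambda^{1/2}$, and the cost is at least $\lambda^{-1/4}$. But a well of depth $\ell^{-2}$, width $\ell$ and length $\lambda$ holds the packet together. Its $L^2$ norm is $\ell^{-3/2}\lambda^{1/2}$, which is bounded down to $\ell\sim\lambda^{1/3}$. The cost is then $\lambda^{-1/3}$. The trapped packet lies at distance $\lambda/\ell^2\sim\lambda^{1/3}$ from the surface $\tau=p(\xi,\eta)$, and this dictates the norms of Section~\ref{s5}.

Throughout, $\varphi:\R\to[0,1]$ is smooth and even, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Equations involving $\cL$ are understood in Duhamel's form. We write $O(\lambda^{-\infty})$ for a quantity which is $O(\lambda^{-k})$ for every $k$, and $\|\cdot\|_q$ for the $L^q$ norm.

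\section{Construction of the trapped wave}\label{s3}
Write $\cR(u)=\cL u+uu_x$ for the residual, and recall that $\|u\|_\infty+\|u_x\|_\infty\lesssim\|u\|_{\cE_2}$.

\begin{lemma}\label{stab}
Let $u\in C(\R;\cE)$ solve \eqref{kp}, and let $\wt u\in C([-T,T];\cE)$ satisfy $\cR(\wt u)\in C([-T,T];L^2)$. Then, with time norms taken over $[-T,T]$,
$$
\|u-\wt u\|_{L^\infty_tL^2}\le e^{T\|\wt u_x\|_{L^\infty_{t,x,y}}}\big(\|u(0)-\wt u(0)\|_2+T\|\cR(\wt u)\|_{L^\infty_tL^2}\big).
$$
\end{lemma}
\begin{proof}
The difference $z=u-\wt u$ solves $\cL z+zz_x+(\wt uz)_x=-\cR(\wt u)$. Hence $\frac d{dt}\int z^2=-\int\wt u_xz^2-2\int\cR(\wt u)z$, and Gronwall's inequality applies.
\end{proof}

We need a well of mean zero with a bound state. Choose $S\in C^\infty(\R)$ with $S'(x)=\pm1$ for $\pm x\ge1$ and $\int(1-S'^2)=-2$. This is possible because $|S'|$ may exceed $1$ on $(-1,1)$. Let $q=6(1-S'^2+S'')$, $\psi=e^{-S}/\|e^{-S}\|_2$ and $e_0=6$. Then
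\begin{equation}\label{bound}
q\in C_0^\infty,\quad\int q=0,\quad\psi\in\mathcal S(\R),\quad\|\psi\|_2=1,\quad6\psi''+q\psi=e_0\psi,\quad e_0>0.
\end{equation}
These properties are preserved by the dilations
\begin{equation}\label{dil}
(q,\psi,e_0)\mapsto\big(a^2q(a\,\cdot),\,a^{1/2}\psi(a\,\cdot),\,a^2e_0\big).
\end{equation}
We may therefore fix a triple satisfying \eqref{bound} with $\|q\|_2$ as small as we wish. We also fix $T>0$ and a real $g\in C_0^\infty((-1,1))$ with $\|g\|_2=1$.

The construction depends on a large number $\lambda$ and on
$$
\lambda^{1/3}\le\ell\le\lambda^{1/2},\qquad0\le h\le1,\qquad\omega\in\{0,\pi/T\}.
$$
We put $\varepsilon=\ell^2/\lambda\in[\lambda^{-1/3},1]$. In this section and the next, constants do not depend on these parameters or on $t\in[-T,T]$.

Let $(q_\omega,\psi_\omega,e_0+\omega\varepsilon)$ be the dilate \eqref{dil} with $a^2=1+\omega\varepsilon/e_0$. Let $\psi_\omega^\lambda$ have Fourier transform $\varphi(\lambda^{-1/4}\xi)\wh\psi_\omega(\xi)$. In every Schwartz seminorm,
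\begin{equation}\label{close}
\psi_\omega^\lambda-\psi_\omega=O(\lambda^{-\infty}),\qquad
\psi^\lambda_\omega-\psi^\lambda_0=O(\varepsilon),\qquad q_\omega-q_0=O(\varepsilon).
\end{equation}
The well and the envelope are
\begin{align*}
V_\omega&=\ell^{-2}q_\omega\Big(\frac x\ell\Big)\varphi\Big(\frac y{(1+4T)\ell^3}\Big),\\
\Psi_\omega&=\ell^{-2}\psi^\lambda_\omega\Big(\frac x\ell\Big)g\Big(\frac{y+2\sqrt3\lambda t}{\ell^3}\Big)e^{-i(e_0/\varepsilon+\omega)t}.
\end{align*}
The spatial Fourier transform of $\Psi_\omega$ is supported in $|\xi|\le1$. For $F=V_\omega$ or $F=\Psi_\omega(t)$ and $j,k\ge0$,
\begin{equation}\label{size}
\|\partial_x^j\partial_y^kF\|_2+\ell^2\|\partial_x^j\partial_y^kF\|_\infty\le C_{j,k}\,\ell^{-j-3k}.
\end{equation}
Since $q_\omega$ has mean zero, $j=-1$ is allowed for $V_\omega$. Thus $V_\omega$ is bounded in each $\cE_k$ norm. By \eqref{persist}, so is the exact solution $v_\omega(t)=\Phi_tV_\omega$. We define
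$$
u_{ap}=v_\omega+H_\omega+\wt H_\omega,\qquad
H_\omega=h\re(\Psi_\omega e^{i\Theta}),\qquad
\wt H_\omega=\frac{h^2}{12\lambda^2}\re(\Psi_\omega^2e^{2i\Theta}).
$$
Finally, let $\Pi$ be the Fourier projection onto the two squares of side $2$ centered at $\pm(\lambda,\sqrt3\lambda^2)$.

\begin{lemma}\label{app}
For $|t|\le T$,
\begin{gather}
\|\cR(u_{ap})\|_2\lesssim h\ell^{-2},\label{A1}\\
\|\partial_xu_{ap}\|_\infty\lesssim1+h/\varepsilon,\label{A2}\\
\|\Pi u_{ap}-H_\omega\|_2=O(\lambda^{-\infty}),\label{A3}\\
\|H_{\pi/T}-H_0\|_2=\sqrt2\,h\Big(\Big|\sin\frac{\pi t}{2T}\Big|+O(\varepsilon)\Big).\label{A4}
\end{gather}
\end{lemma}
\begin{proof}
We omit the index $\omega$. As $v$ is an exact solution,
\begin{equation}\label{res}
\begin{split}
\cR(u_{ap})={}&\big[\cL H+(VH)_x\big]+\big((v-V)H\big)_x\\
&+\big[\cL\wt H+HH_x\big]+\big((v+H+\tfrac12\wt H)\wt H\big)_x.
\end{split}
\end{equation}
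For the first term we use the identity
$$
p(\lambda+\xi,\sqrt3\lambda^2+\eta)=4\lambda^3+2\sqrt3\lambda\eta+6\lambda\xi^2+\xi^3
+\frac{\eta^2-2\sqrt3\lambda\xi\eta-3\lambda\xi^3}{\lambda+\xi}.
$$
For $|\xi|\le1$ the last two terms are $O(|\xi|^3+|\xi\eta|+\eta^2)$. With \eqref{size} this gives
$$
\cL(\Psi e^{i\Theta})+(V\Psi e^{i\Theta})_x
=e^{i\Theta}\big(\Psi_t-2\sqrt3\lambda\Psi_y+i\lambda(6\partial_x^2+V)\Psi\big)+O_{L^2}(\ell^{-3}).
$$
Since $\lambda\le\ell^3$, we have $V=\ell^{-2}q_\omega(x/\ell)$ on the support of $\Psi$. By the eigenvalue equation and \eqref{close}, $\Psi$ solves \eqref{env} up to $O_{L^2}(\lambda^{-\infty})$. So the first term of \eqref{res} is $O_{L^2}(h\ell^{-3})$.

By \eqref{size}, $\|\cR(V)\|_2\lesssim\ell^{-3}$, and Lemma~\ref{stab} gives $\|v-V\|_2\lesssim\ell^{-3}$. The norm of the second term is therefore at most
$$
\|v-V\|_2\|H_x\|_\infty+\|v_x-V_x\|_2\|H\|_\infty\lesssim h\lambda\ell^{-5}+h\ell^{-2}\lesssim h\ell^{-2}.
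$$

For the third term, note that $\|\Psi^2\|_2\lesssim\ell^{-2}$, that $\|\partial_t\Psi^2\|_2\lesssim\lambda\ell^{-2}$, and that
$$
p(2\lambda+\xi,2\sqrt3\lambda^2+\eta)=14\lambda^3+O\big(\lambda^2(1+\eta^2)\big)\quad\text{for }|\xi|\le2.
$$
As $2\Theta_t=8\lambda^3$, we obtain
\begin{align*}
\cL\wt H&=-\tfrac12h^2\re(i\lambda\Psi^2e^{2i\Theta})+O_{L^2}(h^2\ell^{-2}),\\
HH_x&=\tfrac14h^2\partial_x\big(|\Psi|^2+\re(\Psi^2e^{2i\Theta})\big)
=\tfrac12h^2\re(i\lambda\Psi^2e^{2i\Theta})+O_{L^2}(h^2\ell^{-3}),
\end{align*}
and the leading terms cancel. In the last term of \eqref{res} we put $\wt H$ or $\wt H_x$ in $L^\infty$ and get $O_{L^2}(h^2\lambda^{-1}\ell^{-4})$. This proves \eqref{A1}.

The bound \eqref{A2} follows from \eqref{size} and the bound for $v$ in $\cE_2$. The bounds in all $\cE_k$ give $\|\Pi v\|_2=O(\lambda^{-\infty})$. Moreover $\Pi\wt H=0$, and $\|(1-\Pi)H\|_2=O(\lambda^{-\infty})$ by \eqref{size}. Hence \eqref{A3} holds.

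Finally, $\Psi_\omega-\Psi_0=(e^{-i\omega t}-1)\Psi_0+O_{L^2}(\varepsilon)$ and $\|\Psi_0\|_2=1+O(\lambda^{-\infty})$ by \eqref{close}. Since $\|\re(Fe^{i\Theta})\|_2=\|F\|_2/\sqrt2$ when $\wh F$ is supported in $|\xi|\le1$, we get \eqref{A4}.
\end{proof}

\section{From the approximate to the exact solution}\label{s4}
Fix $\phi\in\cE$ and put $u^0(t)=\Phi_t\phi$.

\begin{lemma}\label{exact}
For each $(\lambda,\ell)$ there is a translation $\cT$ in $x$ such that, for all $\omega$ and $h$, the solution $u_{\omega,h}$ with datum $\phi+\cT u_{ap}(0)$ satisfies
\begin{equation}\label{E1}
\sup_{|t|\le T}\|\Pi(u_{\omega,h}-u^0)-\cT H_\omega\|_2\le Ch\ell^{-2}e^{Ch/\varepsilon}+O(\lambda^{-\infty}).
\end{equation}
\end{lemma}
\begin{proof}
We have $\cR(u^0+\cT u_{ap})=\cT\cR(u_{ap})+(u^0\,\cT u_{ap})_x$. Since $X\subset L^4$, the functions $u^0$, $u_{ap}$ and their $x$ derivatives stay in a compact subset of $L^4$ as $t$, $\omega$, $h$ vary. Hence $\|(u^0\,\cT u_{ap})_x\|_2\le e^{-\lambda}$ if the translation is long enough. Now apply Lemma~\ref{stab} and \eqref{A1}--\eqref{A3}, noting that $h/\varepsilon\le\lambda^{1/3}$.
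\end{proof}

By \eqref{E1} and \eqref{A4},
\begin{equation}\label{E2}
\|\Pi(u_{\pi/T,h}-u_{0,h})(t)\|_2\ge\sqrt2\,h\Big(\Big|\sin\frac{\pi t}{2T}\Big|-C\varepsilon-C\ell^{-2}e^{Ch/\varepsilon}\Big)-O(\lambda^{-\infty}).
\end{equation}

It remains to measure the data. Let $Y$ be $X_s$ or one of the spaces of Theorem~\ref{th4}, with norm $\|m\wh u\|_2$. For $Y_s$ we take $m^2=\langle\xi\rangle^{2s}+\eta^2/\xi^2$. Put $m_\lambda=m(\lambda,\sqrt3\lambda^2)$, so that $1\le m_\lambda\le\lambda^C$. On the two squares defining $\Pi$ we have $m=(1+o(1))m_\lambda$ as $\lambda\to\infty$. Moreover $m(j\lambda+\xi,j\sqrt3\lambda^2+\eta)\lesssim m_\lambda\langle\eta\rangle^C$ for $j=1,2$ and $|\xi|\le2$. Thus \eqref{close} and \eqref{size} give, at $t=0$,
\begin{equation}\label{data}
\begin{gathered}
\|V_0\|_Y=(1+4T)^{1/2}\|\varphi\|_2\|q\|_2+o(1),\qquad\|V_\omega-V_0\|_Y\lesssim\varepsilon,\\
\|H_0\|_Y=(1+o(1))\frac{hm_\lambda}{\sqrt2},\qquad
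\|H_\omega-H_0\|_Y+\|\wt H_\omega\|_Y\lesssim\varepsilon hm_\lambda.
\end{gathered}
\end{equation}
Here we used that $q_\omega-q_0$ has mean zero and is supported in a fixed interval.

\begin{proof}[Proof of Theorem~\ref{th2}]
Choose $\phi\in\cE$ within $(r-\gamma)/3$ of the center of $\cB$, and $q$ so small that $\|V_0\|_2\le(r-\gamma)/3$. Take
$$
\ell=\lambda^{1/3},\qquad\varepsilon=\lambda^{-1/3},\qquad h=\frac{\gamma}{\sqrt2\,\lambda},
$$
and set $u_\lambda=u_{0,h}$, $\wt u_\lambda=u_{\pi/T,h}$. For $X_s$ we have $m_\lambda=(1+o(1))(2\lambda)^s$. By \eqref{data}, both data lie in $\cB$ for large $\lambda$, and their distance in $X$ is $O(\lambda^{-1/3})$. The lower bound follows from \eqref{E2}.
\end{proof}

With the same choices, the datum of $u_{0,0}$ also lies in $\cB$. By \eqref{data} and \eqref{E1}, for large $\lambda$ and $|t|\le T$,
\begin{equation}\label{E3}
\|(u_{0,h}-u_{0,0})(0)\|_{X_\rho}\lesssim\lambda^{\rho-1},\qquad
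\|(u_{0,h}-u_{0,0})(t)\|_{X_s}\gtrsim\lambda^{s-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $r$ be the radius of $\cB$ and $0<\gamma<\min(1,r)$. Since $\cE\cap Y$ is dense in $Y$, we can choose $\phi$ and $q$ as above. Take $\varepsilon=1/n$, $\ell=(\lambda/n)^{1/2}$ and $h=\gamma/m_\lambda$, with $\lambda=\lambda_n\ge n^3$ so large that $\ell^{-2}e^{Cn}\le1/n$. By \eqref{data}, the data of $u_{0,h}$ and $u_{\pi/T,h}$ lie in $\cB$ for large $n$, at distance $O(1/n)$. By \eqref{E2}, the lower limit of the distance at time $t$ is at least $\sqrt2\gamma|\sin(\pi t/2T)|\ge\gamma|t|/T$.
\end{proof}

\section{Trilinear estimates}\label{s5}
This section and the next do not use the preceding construction or its notation. The letters $\lambda,\mu,\nu,L,J\ge1$ and $M,N_j>0$ denote powers of $2$. Functions, integrals and norms are on $\R^3$ unless a time is specified. We write
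$$
\zeta=(\xi,\eta),\quad\theta=\frac\eta\xi,\quad\sigma=\tau-p(\zeta),\qquad
\delta=\frac1{100},\quad\beta=\frac12-\delta,\quad b=\frac12+\delta.
$$
We say that $F$ \emph{has frequency $\lambda$} if $\wh F$ is supported in $\lambda/4\le\Lambda\le4\lambda$. Let $Q_1$ be the Fourier projection onto $|\sigma|\le1$, and $Q_L$ the one onto $L/2<|\sigma|\le L$ for $L\ge2$. Set
$$
\|F\|_{a,\lambda}=\|\langle\lambda^{-1/3}\sigma\rangle^a\wh F\|_2,\qquad
\|F\|_*=\sum_LL^{1/2}\|Q_LF\|_2.
$$
Since $b>1/2$,
\begin{equation}\label{star}
\|F\|_*\lesssim\lambda^{1/6}\|F\|_{b,\lambda}.
\end{equation}
Fix $\varphi_1\in C_0^\infty((1/2,4))$ with values in $[0,1]$ and equal to $1$ on $[1,3]$. Let $R_\pm$ be the multiplier with symbol $\varphi_1(\pm\theta/|\xi|)$. This symbol is even in $\zeta$, so $R_\pm$ preserves real functions. For $F$ of frequency $\lambda$ we define
$$
[F]_\lambda=\|F\|_{L^\infty_tL^2_{x,y}}+\|F\|_{b,\lambda}+\lambda^{1/2}\sum_\pm\|R_\pm F\|_{L^\infty_yL^2_{t,x}},
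$$
where the last term is omitted if $\lambda\le2$.

Let $\Gamma$ be the set of triples $(\tau_j,\zeta_j)_{j=0,1,2}$ with sum zero. On $\Gamma$,
\begin{equation}\label{omega}
\Omega:=-(\sigma_0+\sigma_1+\sigma_2)=\frac{\xi_1\xi_2}{\xi_0}\big(3\xi_0^2-(\theta_1-\theta_2)^2\big),
\end{equation}
\begin{equation}\label{slope}
\xi_0(\theta_0-\theta_1)=-\xi_2(\theta_2-\theta_1),
\end{equation}
and both identities remain true when the indices are permuted. For $\Sigma\subset\Gamma$ put $\cI_\Sigma=\int_\Sigma|\wh F_0\wh F_1\wh F_2|$.

We use two known estimates. The first is the Strichartz inequality $\|e^{itp(D)}f\|_{L^4(\R^3)}\lesssim\|f\|_{L^2(\R^2)}$ of \cite{S}, which implies $\|F\|_4\lesssim\|F\|_*$. The second states that, if $\wh F_j$ is supported in $N_j/2\le|\xi|\le2N_j$, then
\begin{equation}\label{ikt}
\cI_\Gamma\lesssim(N_0N_1N_2)^{-1/2}\|F_0\|_*\|F_1\|_*\|F_2\|_*.
\end{equation}
It is due to \cite[Lemmas 5.1(a) and 5.2]{IKT}; see \cite[Lemma 3.1(a)]{GPW} for the combined statement.

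We call $\Sigma$ \emph{$K$-admissible} if it is covered by the set $\{|\Omega|\gtrsim K\}$ and a bounded number of boxes $\{|\xi_j|\sim N_j,\ j=0,1,2\}$ with $N_0N_1N_2\gtrsim K$.

\begin{lemma}\label{soft}
If $K>0$ and $\Sigma$ is $K$-admissible, then for every $\lambda$
\begin{align}
\cI_\Sigma&\lesssim K^{-1/2}\|F_0\|_*\|F_1\|_*\|F_2\|_*,\label{T1}\\
\cI_\Sigma&\lesssim(\lambda^{1/3}/K)^\beta\|F_0\|_{\beta,\lambda}\|F_1\|_*\|F_2\|_*.\label{T2}
\end{align}
\end{lemma}
\begin{proof}
We may assume $\wh F_j\ge0$. Where $|\Omega|\gtrsim K$, some $|\sigma_j|\gtrsim K$. We put that factor in $L^2$ and the other two in $L^4$. Together with \eqref{ikt}, this gives \eqref{T1}. We also have $\cI_\Sigma\lesssim\|F_0\|_2\|F_1\|_*\|F_2\|_*$. Apply both bounds to $Q_LF_0$, and use
$$
\|Q_LF_0\|_2\lesssim(\lambda^{1/3}/L)^\beta\|F_0\|_{\beta,\lambda},\qquad
\sum_LL^{-\beta}\min\{1,(L/K)^{1/2}\}\lesssim K^{-\beta}.
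$$
This gives \eqref{T2}.
\end{proof}

\begin{lemma}\label{mixed}
If $\wh F$ is supported in $\Lambda\lesssim\mu$, $|\xi|\le d$, then
\begin{gather}
\|F(t)\|_\infty\lesssim d\mu^{1/2}\|F(t)\|_2,\label{M1}\\
\|F\|_{L^2_{x,y}L^\infty_t}\lesssim(d\mu^2+\mu^{1/3})^{1/2}\|F\|_{b,\mu}.\label{M2}
\end{gather}
If $k>0$ and $\wh G$ is supported in $|\xi|\sim|\theta|\sim\lambda$, $|\sigma|\le k\lambda$, then
\begin{equation}\label{M3}
\|G\|_{L^2_yL^\infty_xL^2_t}\lesssim k^{1/4}\|G\|_2.
\end{equation}
\end{lemma}
\begin{proof}
The spatial Fourier support of $F$ has measure $O(d^2\mu)$, which gives \eqref{M1}. On it $|p|\lesssim d\mu^2$. Hence $\langle\tau/\tau_*\rangle\lesssim\langle\mu^{-1/3}\sigma\rangle$ for $\tau_*=d\mu^2+\mu^{1/3}$, and \eqref{M2} follows from the Cauchy-Schwarz inequality in $\tau$.

By Plancherel's theorem in $t$ and Minkowski's inequality, \eqref{M3} reduces to a bound from $L^2_{x,y}$ to $L^2_yL^\infty_x$ for each fixed $\tau$. If $k\ge c\lambda^2$, it follows from Bernstein's inequality in $x$. Let $k<c\lambda^2$ with $c$ small, and fix the signs of $\xi$ and $\eta$. On the support, $\eta^2\sim\lambda^4$ and $|\xi\tau-\xi^4-\eta^2|\lesssim k\lambda^2$. So $\xi$ lies in the set $\Xi$ where $|\xi|\sim\lambda$ and $\xi\tau-\xi^4\sim\lambda^4$, and
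$$
|\eta-g(\xi)|\le Ck,\qquad g(\xi)=\pm(\xi\tau-\xi^4)^{1/2}.
$$
By concavity, $\Xi$ is a union of at most two intervals. From $gg''=-6\xi^2-g'^2$ we get $|g''|\gtrsim1$ on $\Xi$. By van der Corput's lemma, the inverse Fourier transform of $1_\Xi(\xi)\varphi((\eta-g(\xi))/Ck)^2$ is bounded by a constant times $|y|^{-1/2}k(1+k|y|)^{-2}$. Convolution with it thus maps $L^2_yL^1_x$ to $L^2_yL^\infty_x$ with norm $O(k^{1/2})$. The $TT^*$ argument concludes.
\end{proof}

Fix a sufficiently large power of two, $D$. From now on implicit constants may depend on $D$. We call $(\lambda,\mu,\nu)$ \emph{low-high} if
$$
\mu\le\lambda/D^2\quad\text{and}\quad\lambda/D\le\nu\le D\lambda.
$$
The next lemma is the main estimate. It matters that $5/8<2/3$.

\begin{lemma}\label{key}
Let $G,F_1,F_2$ have frequencies $\lambda,\mu,\nu$, and suppose that $(\lambda,\mu,\nu)$ is low-high. Then
\begin{align}
\Big|\int G_xF_1F_2\Big|&\lesssim\lambda^{1/3}\mu^{5/8}\|G\|_{\beta,\lambda}[F_1]_\mu[F_2]_\nu,\label{K1}\\
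\int_\Gamma|\xi_1|\,|\wh G\wh F_1\wh F_2|&\lesssim\mu^{5/8}\|G\|_{\beta,\lambda}[F_1]_\mu[F_2]_\nu.\label{K2}
\end{align}
\end{lemma}
\begin{proof}
We normalize the three norms to $1$. On the supports we have $\Lambda_1\le16D^{-1}\min(\Lambda_0,\Lambda_2)$.

First, $|\xi_0|\sim|\xi_2|$. This is clear if $2|\xi_1|\le\max(|\xi_0|,|\xi_2|)$. Otherwise $|\xi_0|,|\xi_2|\le2\Lambda_1$, so that $|\theta_0-\theta_1|\sim|\theta_2-\theta_1|\sim\lambda$, and the claim follows from \eqref{slope}. Next, $3\xi_0^2-(\theta_1-\theta_2)^2$ differs from $3\xi_2^2-\theta_2^2$ by at most an absolute constant times $\Lambda_1\Lambda_2$. For large $D$, \eqref{omega} therefore gives
\begin{equation}\label{nonres}
|\Omega|\gtrsim|\xi_1|\lambda^2\quad\text{unless}\quad|\xi_2|<|\theta_2|<3|\xi_2|.
\end{equation}
In the exceptional case $|\xi_0|\sim|\xi_2|\sim\lambda$. Hence the part of the supports where $|\xi_1|\sim M$ is $M\lambda^2$-admissible. By \eqref{T2} and \eqref{star}, the left side of \eqref{K2} is bounded by
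$$
\sum_{M\lesssim\mu}M(M\lambda^{5/3})^{-\beta}(\mu\lambda)^{1/6}\lesssim\mu^{2/3+\delta}\lambda^{-2/3+2\delta}\le\mu^{3\delta}.
$$

To prove \eqref{K1} we split $F_2$ into $(1-R_+-R_-)F_2$ and $R_\pm F_2$.

\emph{The nonresonant part.} Let $f=(1-R_+-R_-)F_2$, let $F$ be the part of $F_1$ with $M/2<|\xi|\le M$, and put $I_M=|\int G_xFf|$. By \eqref{T2},
\begin{equation}\label{B1}
I_M\lesssim\lambda(M\lambda^{5/3})^{-\beta}(\mu\lambda)^{1/6}.
\end{equation}
For a second bound let $S$ be the multiplier $\varphi(\sigma/(cM\lambda^2))$. It is bounded on $L^\infty_tL^2$, being conjugate by the free flow to a convolution in time. Also $\|(1-S)\,\cdot\,\|_2\lesssim(M\lambda^{5/3})^{-\beta}\|\cdot\|_{\beta,\lambda}$. For small $c$, \eqref{nonres} shows that $\int SG_x\,SF\,Sf=0$. Hence
\begin{align*}
I_M\le{}&\|(1-S)G_x\|_2\|F\|_\infty\|f\|_2+\|G_x\|_2\|F\|_\infty\|(1-S)f\|_2\\
&+\|G_x\|_2\|(1-S)F\|_{L^2_tL^\infty}\|Sf\|_{L^\infty_tL^2},
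\end{align*}
and \eqref{M1} gives
\begin{equation}\label{B2}
I_M\lesssim\lambda(M\lambda^{5/3})^{-\beta}M\mu^{1/2}.
\end{equation}
The geometric mean of \eqref{B1} and \eqref{B2} is $\lambda^{1/4+5\delta/3}\mu^{1/3}M^\delta$. Its sum over $M\lesssim\mu$ is $O(\lambda^{1/3}\mu^{5/8})$.

\emph{The resonant part.} Let $f=R_\pm F_2$. On its support $|\xi_2|\sim|\theta_2|\sim\Lambda_2$ with absolute constants. By \eqref{slope} we may restrict $\wh G$ to $|\xi|\sim|\theta|\sim\lambda$. Write $G=\sum_JG^J$, where $G^1$ is the part with $|\sigma|\le\lambda^{1/3}$ and $G^J$ the part with $J/2<\lambda^{-1/3}|\sigma|\le J$. Then $\|G^J\|_2\lesssim J^{-\beta}$. By H\"older's inequality and \eqref{M3} with $k=J\lambda^{-2/3}$, for any $F$,
\begin{equation}\label{B3}
\begin{split}
\Big|\int G^J_xFf\Big|&\le\|G^J_x\|_{L^2_yL^\infty_xL^2_t}\|F\|_{L^2_{x,y}L^\infty_t}\|f\|_{L^\infty_yL^2_{t,x}}\\
&\lesssim\lambda^{1/3}J^{1/4-\beta}\|F\|_{L^2_{x,y}L^\infty_t}.
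\end{split}
\end{equation}
Split $F_1=F'+F''$, where $F'$ is the part with $|\xi|\le\mu^{-5/6}$. By \eqref{M2}, the last norm in \eqref{B3} is $O(\mu^{7/12})$ for $F'$ and $O(\mu^{3/2})$ for $F''$. Thus $F'$ contributes $O(\lambda^{1/3}\mu^{7/12})$ in total. The terms of $F''$ with $J>\mu^4$ contribute $O(\lambda^{1/3}\mu^{1/2+4\delta})$. For $J\le\mu^4$ we use \eqref{T1} instead:
$$
\Big|\int G^J_xF''f\Big|\lesssim\sum_{M\gtrsim\mu^{-5/6}}\lambda\Big(\frac{J\lambda^{1/3}}{M\lambda^2}\Big)^{1/2}J^{-\beta}(\mu\lambda)^{1/6}
\lesssim\lambda^{1/3}\mu^{7/12}J^\delta.
$$
These terms sum to $O(\lambda^{1/3}\mu^{7/12+4\delta})$, and $7/12+4\delta<5/8$.
\end{proof}

\begin{lemma}\label{rest}
Let $G,F_1,F_2$ have frequencies $\lambda,\mu,\nu$ with $\mu\le\nu$, and suppose that $(\lambda,\mu,\nu)$ is not low-high. Then
$$
\Big|\int G_xF_1F_2\Big|\lesssim\mu\nu\max(\lambda,\nu)^{-9/8}\|G\|_{\beta,\lambda}[F_1]_\mu[F_2]_\nu.
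$$
\end{lemma}
\begin{proof}
We normalize as before. Because $\Lambda$ is singular at $\xi=0$, one frequency can be much larger than both others. Suppose that $\{i,j,k\}=\{0,1,2\}$ and $\Lambda_i\ge(D/16)\max(\Lambda_j,\Lambda_k)$. Since $|\xi_i|\le\Lambda_j+\Lambda_k$, we have $|\theta_i|\sim\Lambda_i$. From $|\xi_i\theta_i|\le|\xi_j|\Lambda_j+|\xi_k|\Lambda_k$ we then get $2|\xi_i|\le\max(|\xi_j|,|\xi_k|)$. This inequality, the previous one and \eqref{omega} give
\begin{equation}\label{dom}
|\xi_j|\sim|\xi_k|\lesssim\min(\Lambda_j,\Lambda_k),\qquad|\xi_i|\lesssim\frac{\Lambda_j\Lambda_k}{\Lambda_i},\qquad|\Omega|\sim|\xi_i|\Lambda_i^2.
\end{equation}

\emph{Case 1: $\lambda>D\nu$.} We use \eqref{dom} with $i=0$, and \eqref{T2} on the sets $|\xi_0|\sim M$. The integral is bounded by
$$
\sum_{M\lesssim\mu\nu/\lambda}M(M\lambda^{5/3})^{-\beta}(\mu\nu)^{1/6}\lesssim(\mu\nu)^{2/3+\delta}\lambda^{-1-2\beta/3}\le\mu\nu\lambda^{-9/8}.
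$$

\emph{Case 2: $\nu>D\max(\lambda,\mu)$.} By \eqref{dom} with $i=2$, we may restrict $\wh G$ to $|\xi|\lesssim\mu$. The part of $F_2$ with $|\xi|\le\nu^{-2/3}$ is $O(\nu^{-1/6})$ in $L^\infty$ by \eqref{M1}, so it contributes $O(\mu\nu^{-1/6})$. By \eqref{T2} on the sets $|\xi_2|\sim M$, the rest is bounded by
$$
\sum_{M\gtrsim\nu^{-2/3}}\mu(M\nu^{5/3})^{-\beta}\nu^{1/3}\lesssim\mu\nu^{-1/6+\delta}\le\mu\nu^{-1/8}.
$$

\emph{Case 3.} In all remaining cases $\lambda\lesssim\mu\sim\nu$. The terms in which $F_1$ or $F_2$ is restricted to $|\xi|\le\nu^{-2/3}$ contribute $O(\nu^{5/6})$, again by \eqref{M1}. We split the rest into boxes $|\xi_j|\sim N_j$. By symmetry we may assume $\nu^{-2/3}\lesssim N_1\le N_2\lesssim\nu$, and then $N_0\lesssim N_2$. By \eqref{T2} the total is bounded by
$$
\sum N_0(N_0N_1N_2)^{-\beta}\nu^{1/2}\lesssim\nu^{5/6+2\delta}\le\nu^{7/8}.\qedhere
$$
\end{proof}

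\section{Bounds for exact solutions and their differences}\label{s6}
Let $P_1$ have symbol $\varphi(\Lambda)$, and let $P_\lambda$ have symbol $\varphi(\Lambda/\lambda)-\varphi(2\Lambda/\lambda)$ for $\lambda\ge2$. We write $W_\lambda=P_\lambda W$ and
$$
\|W\|_{Z_s}^2=\sum_\lambda\lambda^{2s}[W_\lambda]_\lambda^2,\qquad
\{W\}_\lambda=\sum_{\lambda/D\le\nu\le D\lambda}[W_\nu]_\nu.
$$
The $Z_s$ norm controls the $L^\infty_tX_s$ norm.

As $\beta<1/2$, indicator functions of intervals are uniformly bounded multipliers on $H^\beta(\R)$. By averaging, so are monotone functions with a fixed bound. These classes are invariant under dilations. Conjugating by the free flow, we get for every interval $I$
\begin{equation}\label{cut}
\|1_I(t)F\|_{\beta,\lambda}\lesssim\|F\|_{\beta,\lambda}.
\end{equation}
The next lemma is a version of Kato's local smoothing argument.

\begin{lemma}\label{kato}
Let $\lambda\ge4$. There is an increasing function $\chi_\lambda(y)$, bounded uniformly in $\lambda$, with the following properties. Let $W$ be real with $W,\cL W\in L^2$, and let $f=R_\pm W_\lambda$. For every translate $\chi$ of $\chi_\lambda$, the function $\chi f$ has frequency $\lambda$ and
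\begin{equation}\label{S1}
\|\chi f\|_{\beta,\lambda}\lesssim\|f\|_{\beta,\lambda}.
\end{equation}
Moreover, with the supremum taken over all translates,
\begin{equation}\label{S2}
\lambda\|f\|^2_{L^\infty_yL^2_{t,x}}\lesssim\sup_\chi\Big|\int\chi f\,\cL f\Big|.
\end{equation}
\end{lemma}
\begin{proof}
Fix a real Schwartz function $\psi$ with $\psi(0)=1$ and $\wh\psi$ supported in $[-1,1]$. For a small $c>0$ let $\chi_\lambda(y)=\int_{-\infty}^{c\lambda^2y}\psi^2$. Put $\chi=\chi_\lambda(y-y_0)$ and $F=\psi(c\lambda^2(y-y_0))f$. On the support of $\wh f$ we have $|\xi|\sim\lambda$ and $\pm\theta\sim\lambda$. The two multiplications move $\eta$ by at most $2c\lambda^2$. So, for small $c$, the functions $\chi f$ and $F$ have frequency $\lambda$, and $\pm\theta\sim\lambda$ on their Fourier supports.

Fix $(\tau,\xi)$. On the interval of those $\eta$ with $\pm\theta\sim\lambda$, the derivative $\partial_\eta\sigma=-2\theta$ has constant sign and size $\lambda$. Extend $\sigma$ continuously outside this interval with slope $\mp\lambda$, and let $\eta_*$ be the zero of the extension. On the interval, $\langle\lambda^{-1/3}\sigma\rangle\sim\langle\lambda^{2/3}(\eta-\eta_*)\rangle$. After a modulation and a dilation in $y$, \eqref{S1} is therefore the boundedness on $H^\beta(\R)$ of multiplication by a bounded monotone function.

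The operators $\partial_t$, $\partial_x^3$, $\partial_x^{-1}$ are skew and commute with functions of $y$. An integration by parts in $y$ gives
$$
\int\chi f\,\cL f=\int\chi'f\,\partial_x^{-1}f_y=c\lambda^2\int F\,\partial_x^{-1}F_y=c\lambda^2\int\theta|\wh F|^2.
$$
The last expression has absolute value $\gtrsim\lambda^3\|F\|_2^2$. By Bernstein's inequality in $y$, $\|f|_{y=y_0}\|^2_{L^2_{t,x}}=\|F|_{y=y_0}\|^2_{L^2_{t,x}}\lesssim\lambda^2\|F\|_2^2$. This proves \eqref{S2}.
\end{proof}

In particular $[W_\lambda]_\lambda\lesssim\|W_\lambda\|_2+\|\cL W_\lambda\|_2$, and hence
\begin{equation}\label{crude}
\|W\|_{Z_1}\lesssim\|W\|_{L^2_tX}+\|\cL W\|_{L^2_tX}.
\end{equation}

Let $0\le T\le1$, and let $w$ be real with $w,\cL w\in C([0,1];X)$. For $t\in\R$ let $t'$ be the nearest point of $[0,T]$. We call
$$
W(t)=\varphi(t)e^{i(t-t')p(D)}w(t')
$$
the \emph{extension} of $w$ from $[0,T]$. It satisfies
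\begin{equation}\label{ext}
\cL W=1_{[0,T]}\cL w+\varphi'(t)e^{i(t-t')p(D)}w(t').
\end{equation}
By \eqref{crude}, $\|W\|_{Z_1}$ is finite, depends continuously on $T$, and is $O(\|w(0)\|_X)$ for $T=0$.

Let $A$ and $W$ be two such extensions. For fixed $\lambda$ we decompose
$$
AW=A^{lo}W^{hi}+A^{hi}W^{lo}+N_\lambda(A,W),
$$
where $F^{lo}=\sum_{\mu\le\lambda/D^2}F_\mu$ and $F^{hi}=\sum_{\lambda/D\le\nu\le D\lambda}F_\nu$. Thus $N_\lambda(A,W)$ is the sum of the dyadic products covered by Lemma~\ref{rest}. Put
$$
n_\lambda(N)=\sup\Big\{\Big|\int G_xN\Big|:\ G\text{ has frequency }\lambda,\ \|G\|_{\beta,\lambda}\le1\Big\}.
$$
Then
\begin{align}
n_\lambda(A^{lo}W^{hi})&\lesssim\lambda^{1/3}\|A\|_{Z_1}\{W\}_\lambda,\label{N1}\\
\lambda^sn_\lambda(A^{hi}W^{lo})&\lesssim\lambda\{A\}_\lambda\|W\|_{Z_s}&&(0\le s\le2/3),\label{N2}\\
\lambda^sn_\lambda(N_\lambda(A,W))&\lesssim\lambda^{-1/10}\|A\|_{Z_1}\|W\|_{Z_s}&&(0\le s\le1).\label{N3}
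\end{align}
Indeed, \eqref{N1} and \eqref{N2} follow from \eqref{K1}, the latter because
$$
\sum_{\mu\le\lambda}\lambda^{s-2/3}\mu^{5/8-s}\le\sum_\mu\mu^{-1/24}<\infty.
$$
This is the only place where $s\le2/3$ is used. In \eqref{N3}, Lemma~\ref{rest} bounds the contribution of $A_\mu W_\nu$ by $\|A\|_{Z_1}\|W\|_{Z_s}$ times
$$
\lambda^s\nu^{1-s}\max(\lambda,\mu,\nu)^{-9/8}\le\max(\lambda,\mu,\nu)^{-1/8},
$$
and the sum over $\mu$ and $\nu$ is $O(\lambda^{-1/10})$.

The loss in \eqref{N1} does not affect the solution.

\begin{lemma}\label{dyadic}
Suppose that $\cL W_\lambda=-P_\lambda\partial_x(A^{lo}W^{hi}+N)$ on $[0,T]$, with $N\in L^2$. Then
$$
[W_\lambda]_\lambda\lesssim\|P_\lambda w(0)\|_2+e_\lambda,\qquad e_\lambda=\|A\|_{Z_1}\{W\}_\lambda+n_\lambda(N).
$$
\end{lemma}
\begin{proof}
Take either $B=P_\lambda$ and $\chi=1$, or $B=R_\pm P_\lambda$ and $\chi$ as in Lemma~\ref{kato}. Put $f=BW=BW^{hi}$ and $G=1_{[0,t]}\chi f$, where $0\le t\le T$. By \eqref{cut} and \eqref{S1}, $G$ has frequency $\lambda$ and $\|G\|_{\beta,\lambda}\lesssim[W_\lambda]_\lambda$. Integrating by parts in $x$, we find
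$$
-\int G\,\cL f=\frac12\int G\,(\partial_xA^{lo})f+\int G\,\partial_x[B,A^{lo}]W^{hi}-\int(BG)_xN.
$$
The symbol of $B$ is a Lipschitz function of $(|\xi|,\theta)$, with constant $O(1/\lambda)$. By \eqref{slope} with permuted indices, $|\xi_0||\theta_0-\theta_2|=|\xi_1||\theta_1-\theta_2|\lesssim|\xi_1|\lambda$. So the symbol of the commutator term satisfies
$$
|\xi_0||B(\zeta_0)-B(\zeta_2)|\lesssim\lambda^{-1}|\xi_0|\big(|\xi_1|+|\theta_0-\theta_2|\big)\lesssim|\xi_1|.
$$
Hence \eqref{K2} applies to the first two integrals. Summing over the dyadic pieces of $A^{lo}$, we obtain
\begin{equation}\label{flux}
\Big|\int_0^t\!\!\int_{\R^2}\chi f\,\cL f\Big|\lesssim e_\lambda[W_\lambda]_\lambda.
\end{equation}
For $\chi=1$ this is the energy estimate
\begin{equation}\label{D1}
\|W_\lambda\|^2_{L^\infty_tL^2}\lesssim\|P_\lambda w(0)\|_2^2+e_\lambda[W_\lambda]_\lambda.
\end{equation}
For $\lambda\ge4$, \eqref{S2}, \eqref{ext} and \eqref{flux} with $t=T$ give
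\begin{equation}\label{D2}
\lambda\|R_\pm W_\lambda\|^2_{L^\infty_yL^2_{t,x}}\lesssim\|W_\lambda\|^2_{L^\infty_tL^2}+e_\lambda[W_\lambda]_\lambda.
\end{equation}
Finally, $\langle z\rangle^b\lesssim1+|z|\langle z\rangle^{-\beta}$. By \eqref{ext}, duality, \eqref{cut} and \eqref{N1},
\begin{equation}\label{D3}
\|W_\lambda\|_{b,\lambda}\lesssim\|W_\lambda\|_2+\lambda^{-1/3}\|\cL W_\lambda\|_{-\beta,\lambda}\lesssim\|W_\lambda\|_{L^\infty_tL^2}+e_\lambda.
\end{equation}
Together, \eqref{D1}--\eqref{D3} give $[W_\lambda]_\lambda^2\lesssim\|P_\lambda w(0)\|_2^2+e_\lambda[W_\lambda]_\lambda+e_\lambda^2$. Since $[W_\lambda]_\lambda$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By continuity of the flow we may assume $f,g\in\cE$. Let $u$ and $v$ be the corresponding solutions. Since $\partial_x^{-1}\partial_y(uu_x)=uu_y$, we have $\cL u\in C(\R;X)$, and likewise for $v$.

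Suppose first that $f$ and $g$ are small in $X$. Let $U$ be the extension of $u$ from $[0,T]$. By symmetry, $\frac12U^2=U^{lo}U^{hi}+\frac12N_\lambda(U,U)$. We apply Lemma~\ref{dyadic} with $A=W=U$, multiply by $\lambda$ and take the $\ell^2$ norm in $\lambda$. By \eqref{N3} with $s=1$,
$$
\|U\|_{Z_1}\lesssim\|f\|_X+\|U\|_{Z_1}^2,
$$
uniformly in $T$. Continuity in $T$ yields $\|U\|_{Z_1}\lesssim\|f\|_X$ for $T=1$. The same holds for $v$.

The difference $w=u-v$ solves $\cL w+(aw)_x=0$ with $a=(u+v)/2$. Let $A$ and $W$ be the extensions of $a$ and $w$ from $[0,1]$. We apply Lemma~\ref{dyadic} with $N=A^{hi}W^{lo}+N_\lambda(A,W)$. By \eqref{N2} and \eqref{N3}, for $0\le s\le2/3$,
$$
\|W\|_{Z_s}\lesssim\|f-g\|_{X_s}+\|A\|_{Z_1}\|W\|_{Z_s}.
$$
As $\|A\|_{Z_1}$ is small, we conclude that $\|w(t)\|_{X_s}\lesssim\|f-g\|_{X_s}$ for $0\le t\le1$.

For general data we use the scaling $u\mapsto k^2u(k^3t,kx,k^2y)$ with $0<k\le1$. It preserves \eqref{kp} and multiplies each $X_s$ norm by a factor between $k^{3/2}$ and $k^{1/2}$. By \eqref{cons}, there is $k=k(R)$ for which the rescaled solutions are small in $X$ at all times. Iterating the bound on unit intervals proves the theorem for $t\ge0$. The symmetry $(t,x)\mapsto(-t,-x)$ covers $t<0$.
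\end{proof}

\section{The modulus of continuity}\label{s7}
\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\rho'=\min(\rho,2/3)$. If $f,g\in\cB$ and $\|f-g\|_{X_\rho}\le d$, then $w=\Phi_tf-\Phi_tg$ satisfies $\|w\|_{X_{\rho'}}\lesssim d$ by Theorem~\ref{th3}, and $\|w\|_X\lesssim1$ by \eqref{cons}. This gives the upper bound, directly if $s\le\rho'$ and by interpolation if $s>\rho'$.

For the lower bound it suffices to consider small $d$, since $\mathfrak M$ is nondecreasing. Theorem~\ref{th3}, applied to $\Phi_{-t}$ in $L^2$, gives $\|f-g\|_2\lesssim\|\Phi_tf-\Phi_tg\|_{X_s}$ on $\cB$. Taking for $f-g$ a multiple of a fixed function, we get $\mathfrak M(d)\gtrsim d$. Theorem~\ref{th2} with $T=|t|$ and $\lambda=Cd^{-3}$ gives $\mathfrak M(d)\gtrsim d^{3(1-s)}$. If $\rho<2/3$, then \eqref{E3} with $\lambda=Cd^{-1/(1-\rho)}$ gives $\mathfrak M(d)\gtrsim d^{(1-s)/(1-\rho)}$. In every case $\kappa$ is one of these three exponents.
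\end{proof}

\begin{remark}
Smoothness of the perturbation does not reduce the loss. In the proof of Theorem~\ref{th2}, replace $H_{\pi/T}+\wt H_{\pi/T}$ by $H_0+\wt H_0$ in the second datum. This changes it by $O(\lambda^{-4/3})$ in $L^2$, so by Lemma~\ref{stab} the conclusion is unchanged. The two data now differ by a translate of $V_{\pi/T}-V_0\in C_0^\infty$, which is $O(\lambda^{-1/3})$ in $X$ and in every $H^k$.
\end{remark}

\begin{remark}
For the spaces of Theorem~\ref{th4} other than $X$, we have proved only the failure of uniform continuity. The proof of Theorem~\ref{th3} uses the weight $\eta/\xi$ of the energy norm, in particular in \eqref{M2}. We do not determine the exact loss on balls of $H^{s,0}$.
\end{remark}

\end{document}
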